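\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{chunk}[thm]{}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{thm}

\def\m{\mathfrak m}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\R{\mathcal R}
\def\OO{\mathcal O}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\Dsg{\operatorname{D_{sg}}}
\def\ca{\operatorname{ca}}
\def\gr{\operatorname{gr}}
\def\reg{\operatorname{reg}}
\def\tr{\operatorname{tr}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\Ul{\operatorname{Ul}}
\def\cm{\operatorname{CM}}
\def\syz{\Omega}
\def\wt{\widetilde}

\begin{document}
\title{Cohomology annihilators, Ulrich modules and the blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

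\begin{abstract}
Let $(R,\m)$ be an absolutely Koszul local ring of positive dimension whose tangent cone is Gorenstein of regularity $r$. We determine the cohomology annihilator of $R$ in terms of the blow-up of $\m$, in every dimension and characteristic. In particular, the blow-up is regular if and only if the cohomology annihilator is $\m^r$, if and only if the residue field generates the singularity category in $r$ steps. When $r=1$ these conditions say that $R$ is Ulrich split. For $r=1$ we also prove that Ulrich modules form a Frobenius category whose stable category is the singularity category of the blow-up. As applications, we compute cohomology annihilators of intersections of quadrics, minimally elliptic singularities and cones over homogeneous spaces.
\end{abstract}
\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a Gorenstein local ring of dimension $d\ge 1$. Its \emph{cohomology annihilator} $\ca(R)$, in the sense of Iyengar and Takahashi \cite{IT}, consists of the elements that kill $\Ext^i_R(M,N)$ for all $i>d$ and all finitely generated modules $M,N$. It is also the annihilator of the singularity category $\Dsg(R)$. By the Auslander--Buchsbaum--Serre theorem, $\ca(R)=R$ exactly when $R$ is regular.

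Our starting point is the work of Dao, Dey and Dutta \cite{DDD}, who look for an analogue of that theorem for Ulrich modules. They call a ring \emph{Ulrich split} if every short exact sequence of Ulrich modules splits. For Gorenstein rings of minimal multiplicity they show that this means $\m\subseteq\ca(R)$, and they list the complex hypersurfaces of this kind. In dimension one they find a geometric meaning: the ring is Ulrich split exactly when the blow-up of $\m$ is regular. This suggests asking, in any dimension and beyond minimal multiplicity, what the modules over $R$ know about the singularities of the blow-up.

Few exact values of $\ca(R)$ are available. Under mild hypotheses it contains the Jacobian ideal \cite{W,ITj}. For complete reduced curves it is the conductor, by Wang \cite{W} and Esentepe \cite{E}; see \cite{cond} for curves that are not Gorenstein. Esentepe also treats iterated double branched covers of plane curves, and individual examples such as the generic determinant.

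We answer the question for a class of Koszul rings. Suppose that the tangent cone $G=\gr_\m R$ is Gorenstein. Let $r$ be its Castelnuovo--Mumford regularity, which is the reduction number of $\m$ if $k$ is infinite. Let $Y$ be the blow-up of $\m$. We call $R$ \emph{absolutely Koszul} if $G$ is Koszul and every finitely generated module has a syzygy that is Koszul in the sense of Herzog and Iyengar \cite{HI}. This holds for all hypersurfaces of multiplicity two, for all rings whose tangent cone is a complete intersection of quadrics, and for all Gorenstein rings of embedding codimension $c\ge2$ and multiplicity $c+2$; see Example \ref{examples}.

Our first result is a homological criterion for regularity of the blow-up. Here $\langle k\rangle_r$ denotes the objects of $\Dsg(R)$ built from $k$ by shifts, finite sums, summands and at most $r-1$ cones.

\begin{thm}\label{main1}
Let $R$ be an absolutely Koszul local ring of positive dimension whose tangent cone is Gorenstein of regularity $r$. Then $\ca(R)\subseteq\m^r$, and the following are equivalent:
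\begin{enumerate}[\rm(1)]
\item The blow-up $Y$ is regular.
\item $\ca(R)=\m^r$.
\item Every object of $\Dsg(R)$ is a direct summand of a shift of a module killed by $\m^r$.
\item $\Dsg(R)=\langle k\rangle_r$.
\end{enumerate}
The inclusion $\ca(R)\subseteq\m^r$ and the implications $(3)\Rightarrow(4)\Rightarrow(2)\Rightarrow(1)$ hold without any Koszul hypothesis.
\end{thm}

Thus, for singular $R$ with regular blow-up, the generation time of $k$ is exactly $r-1$, whatever the dimension of $R$.

The criterion comes from a formula that allows arbitrary singularities on $R$ and on $Y$. An element $g\in\m^r$ is a section of $\OO_Y(r)=\m^r\OO_Y$, so it defines a morphism $\F\to\F(r)$ for every $\F\in\Dsg(Y)$.

\begin{thm}[Theorem \ref{formula}, Corollary \ref{isolated}]\label{main2}
Let $R$ be as in Theorem \ref{main1}. Then
\[
\ca(R)=\{g\in\m^r \mid g\colon\F\to\F(r)\text{ is zero for every }\F\in\Dsg(Y)\}.
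\]
If the singular locus of $Y$ consists of finitely many closed points $y_1,\dots,y_s$, then
\[
\ca(R)=\{g\in\m^r\mid g\in\m^r\ca(\OO_{Y,y_j})\text{ for }j=1,\dots,s\}.
\]
\end{thm}

The second formula can be iterated. This gives a version, in any dimension, of Max Noether's description of the conductor of a curve by infinitely near points (Corollary \ref{noether}).

The case $r=1$ is that of singular Gorenstein rings of minimal multiplicity. For these we identify the whole obstruction to being Ulrich split. Let $\Ul(R)$ be the exact category of Ulrich modules.

\begin{thm}[Theorem \ref{frobenius}]\label{main3}
Let $R$ be a singular Gorenstein local ring of minimal multiplicity and positive dimension. Then $\Ul(R)$ is a Frobenius category, and the strict transform induces a triangle equivalence
\[
\underline{\Ul}(R)\simeq\Dsg(Y).
\]
In particular, $R$ is Ulrich split if and only if $Y$ is regular.
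\end{thm}

Kobayashi and Takahashi \cite{KT} studied the projective and injective objects of $\Ul(R)$ for rings of minimal multiplicity. For rational surface singularities, Frobenius models of singularity categories of partial resolutions were found by Kalck, Iyama, Wemyss and Yang \cite{KIWY}. The relation between Ulrich modules and sheaves on the blow-up is used by Iyengar, Ma and Walker \cite{IMW}.

Here are some of the resulting computations. We write $\tau_{\cm}(R)$ for the test ideal considered in \cite{DDD}, that is, the intersection of the trace ideals of all nonzero maximal Cohen--Macaulay modules.

\begin{cor}[Section \ref{applications}]\label{main4}
Over the complex numbers the following hold.
\begin{enumerate}[\rm(1)]
\item At the vertex of the cone over a smooth positive-dimensional complete intersection of $c$ quadrics, $\ca(R)=\tau_{\cm}(R)=\m^c$.
\item Let $R$ be a minimally elliptic surface singularity of multiplicity at least four. Then $\ca(R)=H^0(\OO(-2Z_0-Z_1-\cdots-Z_s))$, where $Z_0,Z_1,\dots,Z_s$ are the cycles cut out on the resolution by $\m$ and by the maximal ideals of the infinitely near singular points.
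\item At the vertex of the Pl\"ucker cone over the Grassmannian of $p$-planes in $\mathbb C^{p+q}$, one has $\ca(R)=\m^{(p-1)(q-1)}$.
\end{enumerate}
\end{cor}

Some Koszul hypothesis is necessary in Theorem \ref{main1}; see Example \ref{cubic}. We have not been able to decide whether Koszulness of $G$ alone suffices.

The paper is organized as follows. Section \ref{prelim} sets up Rees modules, which are our means of comparing $R$ with $Y$. Section \ref{perfect} shows that suitable morphisms vanishing in $\Dsg(R)$ also vanish in $\Dsg(Y)$. Section \ref{koszul} proves a converse for Koszul modules and deduces Theorems \ref{main1} and \ref{main2}. Section \ref{minmult} treats minimal multiplicity, and Section \ref{applications} contains the applications.

\section{Preliminaries}\label{prelim}

Throughout, $(R,\m,k)$ is a Noetherian local ring of dimension $d\ge1$ such that $G=\gr_\m R$ is Gorenstein. Then $R$ is Gorenstein too. We write $\omega_G=G(a)$, so that $r=a+d$. All $R$-modules are finitely generated, $\syz^iM$ is the $i$th syzygy in a minimal free resolution, and MCM stands for maximal Cohen--Macaulay. We put $Y=\operatorname{Proj}R[\m t]$. Every closed point of $Y$ lies on the Cartier divisor $\operatorname{Proj}G$, so $Y$ is Gorenstein.

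\begin{chunk}\label{dsg}
Let $X$ be $\operatorname{Spec}R$ or $Y$. The category $\Dsg(X)$ is the quotient of the bounded derived category of coherent sheaves by the perfect complexes. A morphism of the derived category vanishes in $\Dsg(X)$ if and only if it factors through a perfect complex. Every object of $\Dsg(X)$ is isomorphic to a shift of a coherent subsheaf of a vector bundle.

Let $\G$ be a coherent sheaf, and let $\G_j$ be its $j$th syzygy in a resolution by vector bundles. The natural map $\xi_j\colon\G\to\G_j[j]$ has a perfect cone. If $Q$ is perfect, then for all large $j$ we have $\Hom(Q,\mathcal H[j])=0$ for every coherent sheaf $\mathcal H$. Hence, given any map out of $\G$ with perfect cone, $\xi_j$ factors through it for $j\gg0$. It follows that
\begin{equation}\label{colim}
\Hom_{\Dsg(X)}(\F,\G[i])=\varinjlim_j\Ext^{i+j}_X(\F,\G_j).
\end{equation}

We say that $g\in R$ \emph{stably annihilates} $M$ if $g\cdot\mathrm{id}_M=0$ in $\Dsg(R)$. Over a Gorenstein local ring, the cohomology annihilator is the set of elements that stably annihilate every module \cite[Section 2]{E}.
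\end{chunk}

\begin{chunk}\label{rees}
Put $\m^n=R$ for $n\le0$, and set
\[
\R=\bigoplus_{n\in\mathbb Z}\m^nt^n,\qquad u=t^{-1}\in\R_{-1},\qquad \R M=\bigoplus_{n\in\mathbb Z}\m^nM\,t^n .
\]
The element $u$ is regular on $\R M$, with quotient $\gr M=\gr_\m M$. Conversely, a finitely generated graded $\R$-module $L$ that is generated in degree $0$, and on which $u$ is regular, is isomorphic to $\R L_0$.

The \emph{dehomogenization} of a graded $\R$-module $L$ is the direct limit of the maps $u\colon L_n\to L_{n-1}$, that is, the degree zero part of $L_u$. This functor is exact and sends $\R M(n)$ to $M$. Being a localization, it commutes with $\Ext$ of finitely generated modules.

The ring $\R$ has a unique maximal homogeneous ideal, and $u$ lies in it. So $\R M$ has a minimal graded free resolution $P$, and $P/uP$ is the minimal resolution of $\gr M$ over $G$. In particular, $P_i$ is generated in degrees at least $i$.

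The sheaf on $Y$ associated with $\R M$ is the \emph{strict transform} $\wt M$. A homomorphism $\varphi\colon M\to N$ with image in $\m^nN$ induces maps $\R M\to\R N(n)$ and $\wt M\to\wt N(n)$. We denote both by $\varphi t^n$.
\end{chunk}

We measure a module by the regularity of its associated graded module:
\[
\rho(M)=\reg(\gr M)=\sup\{n+j\mid H^j_{G_+}(\gr M)_n\neq0\}.
\]
Let $\fb$ be the ideal of $\R$ generated by $\m t$. For a graded module $L$ with associated sheaf $\mathcal L$, the \v Cech complex on generators of $\fb$ gives an exact triangle
\[
\mathbf R\Gamma_\fb(L)_n\longrightarrow L_n\longrightarrow\mathbf R\Gamma(Y,\mathcal L(n))\longrightarrow.
\]

\begin{lem}\label{reg}
Let $M$ be an $R$-module.
\begin{enumerate}[\rm(1)]
\item $H^j_\fb(\R M)_n=0$ whenever $n+j>\rho(M)$. In particular, $H^0(Y,\OO_Y(r))=\m^r$.
\item If $s\ge\max\{\rho(M),0\}$, then $\rho(\m^sM)\le0$.
\item Let $\F$ be a coherent subsheaf of a vector bundle on $Y$. Then there are an integer $n$ and a module $M$ with $\rho(M)\le0$ and $\wt M\cong\F(n)$.
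\end{enumerate}
\end{lem}

\begin{proof}
(1) By the exact sequence $0\to\R M(1)\xrightarrow{u}\R M\to\gr M\to0$, the map $H^j_\fb(\R M)_{n+1}\to H^j_\fb(\R M)_n$ is surjective for $n+j>\rho(M)$. These groups vanish for $n\gg0$ by Serre's theorems, so the claim follows by descending induction. For the last assertion, note that $\rho(R)=r$, and that $H^0_\fb(\R)=0$ because $\m$ contains a nonzerodivisor.

(2) We have $\gr(\m^sM)=(\gr M)_{\ge s}(s)$, and the truncation $(\gr M)_{\ge s}$ has regularity at most $\max\{\rho(M),s\}$.

(3) The module $L=\bigoplus_{j\ge0}H^0(Y,\F(j))$ is finitely generated over $R[\m t]$, say in degrees at most $n_0$. The map $u\colon\F(1)\to\F$ is injective, so it identifies $L_{j+1}$ with $\m L_j$ for $j\ge n_0$. Hence the strict transform of $\m^sL_{n_0}$ is $\F(n_0+s)$. Now apply (2).
\end{proof}

\begin{chunk}\label{kosdef}
A module $M$ is \emph{Koszul} if $\gr M$ has a linear resolution over $G$; this is equivalent to the original definition, see \cite[Section 1]{HI}. Avramov and Eisenbud \cite{AE} proved that the regularity of a module over a Koszul algebra, as measured by its resolution over that algebra, is at most its Castelnuovo--Mumford regularity. So if $G$ is Koszul, every module $M$ with $\rho(M)\le0$ is Koszul.
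\end{chunk}

\begin{ex}\label{examples}
The following rings are absolutely Koszul and have Gorenstein tangent cone.
\begin{enumerate}[\rm(1)]
\item Rings whose tangent cone is a complete intersection of $c$ quadrics \cite[Corollary 5.10]{HI}. Here $r=c$.
\item Gorenstein rings of embedding codimension $c\ge2$ and multiplicity $c+2$. By Sally \cite{S}, $G$ is Gorenstein with $r=2$. After enlarging $k$, the quotient by a minimal reduction is Gorenstein with Hilbert series $1+cz+z^2$. Such a ring is absolutely Koszul \cite{AIS}, and the property lifts to $R$ by \cite[Theorem 2.11]{IR}.
\item The local ring at the vertex of a graded Gorenstein Koszul algebra that is the target of a Golod surjection from a complete intersection \cite[Theorem 5.9]{HI}. Examples with $r=3$ are given in \cite[Section 5]{CINR}.
\end{enumerate}
\end{ex}

\section{Morphisms that factor through perfect complexes}\label{perfect}

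No Koszul hypothesis is made in this section. The key point is that, for a source of regularity zero, a factorization through a perfect complex can always be lifted to the Rees algebra with a gain of $r$ in degree.

\begin{prop}\label{up}
Let $\varphi\colon M\to N$ be a homomorphism that vanishes in $\Dsg(R)$, and suppose $\rho(M)\le0$. Then $\varphi(M)\subseteq\m^rN$, and $\varphi t^r\colon\wt M\to\wt N(r)$ vanishes in $\Dsg(Y)$.
\end{prop}

\begin{proof}
Let $P$ be the minimal graded free resolution of $\R N$. Its dehomogenization $F$ is a free resolution of $N$. Since $\varphi$ factors through a perfect complex, it factors in the derived category through $F_{\le m}\to N$ for some $m$. Consider the groups
\[
H_n=\Hom\bigl(\R M,P_{\le m}(n)\bigr),
\]
taken in the derived category of graded $\R$-modules. The direct limit of the maps $u\colon H_{n+1}\to H_n$ is $\Hom_{\mathrm D(R)}(M,F_{\le m})$.

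We claim that $u\colon H_{n+1}\to H_n$ is surjective for $n<r$. Write $\overline P=P/uP$. As $u$ is regular on $\R$ and on $\R M$, the cokernel embeds in $\Hom(\gr M,\overline P_{\le m}(n))$, taken in the derived category of graded $G$-modules. So it is enough to show that $\Ext^i_G(\gr M,\overline P_i)_n=0$ for all $i$. The module $\overline P_i$ is a sum of copies of $G(-j)$ with $j\ge i$. By local duality,
\[
\Ext^i_G(\gr M,G(-j))_n\quad\text{is dual to}\quad H^{d-i}_{G_+}(\gr M)_{a+j-n}.
\]
The latter is zero, because $\rho(M)\le0$ and
\[
(d-i)+(a+j-n)=(r-n)+(j-i)>0 .
\]
This proves the claim.

Hence $H_r$ maps onto $\Hom_{\mathrm D(R)}(M,F_{\le m})$. We obtain a composite
\[
\psi\colon\R M\longrightarrow P_{\le m}(r)\longrightarrow\R N(r)
\]
whose dehomogenization is $\varphi$. Its source and target are modules, so $\psi$ is a homomorphism of graded modules. In degree zero it maps $M$ into $\m^rN\,t^r$. Thus $\varphi(M)\subseteq\m^rN$ and $\psi=\varphi t^r$. On $Y$ the middle term becomes a bounded complex of vector bundles, which gives the second assertion.
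\end{proof}

We give a name to the ideal that appears in Theorem \ref{main2}:
\[
\fa(R)=\{g\in\m^r\mid gt^r\colon\F\to\F(r)\text{ is zero for every }\F\in\Dsg(Y)\}.
\]

\begin{thm}\label{inclusion}
If $g\in R$ stably annihilates every module $M$ with $\rho(M)\le0$, then $g\in\fa(R)$. Consequently
\[
\ca(R)\subseteq\fa(R)\subseteq\m^r .
\]
Moreover, $\fa(R)=\m^r$ if and only if $Y$ is regular.
\end{thm}

\begin{proof}
By Lemma \ref{reg}(2) we have $\rho(\m^r)\le0$, so Proposition \ref{up} gives $g\m^r\subseteq\m^{2r}$. If $g\notin\m^r$, the initial form of $g$ would annihilate $G_r$. This is impossible because $G$ has positive depth. So $g\in\m^r$.

Multiplication by $gt^r$ is natural and commutes with shifts and twists. By \ref{dsg} and Lemma \ref{reg}(3), it is therefore enough to show that it vanishes on $\wt M$ when $\rho(M)\le0$. This is Proposition \ref{up} for $\varphi=g\cdot\mathrm{id}_M$.

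If $Y$ is regular, then $\Dsg(Y)=0$ and $\fa(R)=\m^r$. Conversely, suppose $\fa(R)=\m^r$, and let $y\in Y$ be a closed point. Some $g\in\m^r$ generates $\OO_Y(r)$ at $y$. On the skyscraper sheaf $k(y)$, the map $gt^r$ is an isomorphism that vanishes in $\Dsg(Y)$. So $k(y)$ is perfect, and $\OO_{Y,y}$ is regular.
\end{proof}

\section{Absolutely Koszul rings}\label{koszul}

We now pass in the other direction, from $Y$ to $R$. We begin with the syzygies of a Koszul module.

\begin{lem}\label{syzygy}
Let $M$ be a Koszul module with Betti numbers $b_i$. Then each $\syz^iM$ is Koszul, and the minimal resolution of $\R M$ is spliced from twists of exact sequences
\begin{equation}\label{ses}
0\longrightarrow(\R\,\syz^{i+1}M)(-1)\longrightarrow\R^{b_i}\longrightarrow\R\,\syz^iM\longrightarrow0 .
\end{equation}
Moreover, $\rho(\syz^iM)\le r-1$ for $i>d$.
\end{lem}

\begin{proof}
Let $P$ be the minimal resolution of $\R M$. By \ref{rees}, $P_i$ is generated in degree $i$, so the differentials have entries in $\m t$. Hence $P$ dehomogenizes to the minimal resolution of $M$. The $i$th syzygy of $\R M$ is generated in degree $i$, and $u$ is regular on it. So it equals $(\R\,\syz^iM)(-i)$, which gives \eqref{ses}. Reducing modulo $u$ gives exact sequences
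\[
0\longrightarrow(\gr\syz^{i+1}M)(-1)\longrightarrow G^{b_i}\longrightarrow\gr\syz^iM\longrightarrow0 .
\]
Thus each $\syz^iM$ is Koszul, and $\gr\syz^iM$ is MCM for $i\ge d$. For such $i$, the module $H^d_{G_+}(\gr\syz^{i+1}M)(-1)$ embeds in $H^d_{G_+}(G)^{b_i}$. Therefore $H^d_{G_+}(\gr\syz^{i+1}M)$ vanishes in degrees greater than $a-1$, as required.
\end{proof}

\begin{lem}\label{compare}
Let $M$ be a Koszul module and $N$ any module. The natural map
\[
\Ext^i_\R(\R M,\R N)_n\longrightarrow\Ext^i_Y(\wt M,\wt N(n))
\]
is bijective whenever $n+i>\rho(N)$.
\end{lem}

\begin{proof}
Let $P$ be the minimal resolution of $\R M$, and put $C=\Hom_\R(P,\R N)$. The source is $H^i(C)_n$. Since $P$ sheafifies to a resolution of $\wt M$ by vector bundles, the target is the $i$th hypercohomology of the complex of sheaves associated with $C(n)$. So it suffices to prove that $\mathbf R\Gamma_\fb(C)_n$ has no cohomology in degrees $i$ and $i+1$.

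We have $C^p=\R N(p)^{b_p}$, and hence
\[
H^q_\fb(C^p)_n=H^q_\fb(\R N)_{n+p}^{\,b_p}.
\]
By Lemma \ref{reg}(1) this is zero when $n+p+q>\rho(N)$, in particular when $p+q\ge i$. The first quadrant spectral sequence with these terms converges to the cohomology of $\mathbf R\Gamma_\fb(C)_n$, and the lemma follows.
\end{proof}

The next result is the converse of Proposition \ref{up}. The exponent is again $r$, and this agreement is what makes the formula exact.

\begin{prop}\label{down}
Let $M$ and $N$ be Koszul modules, and let $\varphi\colon M\to N$ have image in $\m^rN$. If $\varphi t^r\colon\wt M\to\wt N(r)$ vanishes in $\Dsg(Y)$, then $\varphi$ vanishes in $\Dsg(R)$.
\end{prop}

\begin{proof}
Put $N_j=\syz^jN$. The sequences \eqref{ses} for $N$ define morphisms $\xi_j\colon\R N\to\R N_j(-j)[j]$. Consider
\[
\eta_j=\xi_j(r)\circ\varphi t^r\in\Ext^j_\R(\R M,\R N_j)_{r-j}.
\]
The sheaves $\wt{N_j}(r-j)$ are the syzygies of $\wt N(r)$ in a resolution by vector bundles. So, by hypothesis and \eqref{colim}, the image of $\eta_j$ in $\Ext^j_Y(\wt M,\wt{N_j}(r-j))$ is zero for $j\gg0$. Fix such a $j>d$. By Lemma \ref{syzygy} we have $(r-j)+j>\rho(N_j)$, so Lemma \ref{compare} gives $\eta_j=0$. Dehomogenizing, we find that the composite
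\[
M\xrightarrow{\ \varphi\ }N\longrightarrow N_j[j]
\]
is zero. The second map is an isomorphism in $\Dsg(R)$, so $\varphi$ vanishes there.
\end{proof}

\begin{thm}\label{formula}
Suppose that $G$ is Koszul. Then $\fa(R)$ is the set of elements that stably annihilate every module having a Koszul syzygy. In particular, if $R$ is absolutely Koszul, then $\ca(R)=\fa(R)$.
\end{thm}

\begin{proof}
Let $g\in\fa(R)$, and let $M$ have a Koszul syzygy $N$. Proposition \ref{down}, applied to $g\cdot\mathrm{id}_N$, shows that $g$ stably annihilates $N$. In $\Dsg(R)$ the module $M$ is a shift of $N$, so $g$ stably annihilates $M$. The converse follows from Theorem \ref{inclusion}, since modules with $\rho\le0$ are Koszul by \ref{kosdef}.
\end{proof}

We can now prove the regularity criterion.

\begin{proof}[Proof of Theorem \ref{main1}]
The inclusion $\ca(R)\subseteq\m^r$ and the implication $(2)\Rightarrow(1)$ are contained in Theorem \ref{inclusion}.

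$(3)\Rightarrow(4)$: A module killed by $\m^r$ has a filtration with $r$ factors, each of which is a $k$-vector space.

$(4)\Rightarrow(2)$: Suppose that ideals $I$ and $J$ annihilate the outer terms of an exact triangle with middle term $B$. Applying $\Hom(-,B)$ shows that $IJ$ annihilates $B$. By induction $\m^r$ annihilates $\langle k\rangle_r$, so $\m^r\subseteq\ca(R)$.

$(1)\Rightarrow(3)$: This is the only step that uses the Koszul hypothesis. By Lemma \ref{syzygy}, every object of $\Dsg(R)$ is a shift of a Koszul module $N$ with $\rho(N)\le r-1$. By Lemma \ref{reg}(2) and \ref{kosdef}, the module $\m^rN$ is Koszul. Since $\Dsg(Y)=0$, Proposition \ref{down} shows that the inclusion $\m^rN\to N$ vanishes in $\Dsg(R)$. Hence $N\to N/\m^rN$ is a split monomorphism in $\Dsg(R)$.
\end{proof}

When $Y$ has isolated singularities, the condition defining $\fa(R)$ is local.

\begin{cor}\label{isolated}
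Suppose that $R$ is absolutely Koszul and that the singular locus of $Y$ is a finite set $\Sigma$ of closed points. Then
\[
\ca(R)=\{g\in\m^r\mid g\in\m^r\ca(\OO_{Y,y})\text{ for all }y\in\Sigma\}.
\]
\end{cor}

\begin{proof}
Let $g\in\m^r$, and let $x$ generate $\m\OO_{Y,y}$. After trivializing $\OO_Y(r)$ at $y$, the map $gt^r$ becomes multiplication by $g/x^r$. Every finitely generated $\OO_{Y,y}$-module is the stalk of a coherent sheaf. So $g\in\fa(R)$ implies $g/x^r\in\ca(\OO_{Y,y})$.

Conversely, suppose that the latter holds at every $y\in\Sigma$. For coherent sheaves $\F,\mathcal H$ and $q>d$, the sheaf $\mathcal Ext^q(\F,\mathcal H)$ is supported on $\Sigma$. The local-to-global spectral sequence therefore gives
\[
\Ext^j_Y(\F,\mathcal H)=\bigoplus_{y\in\Sigma}\Ext^j_{\OO_{Y,y}}(\F_y,\mathcal H_y)\qquad\text{for }j>2d .
\]
By \eqref{colim}, a morphism of sheaves vanishes in $\Dsg(Y)$ as soon as it vanishes in $\Dsg(\OO_{Y,y})$ for each $y\in\Sigma$. Hence $g\in\fa(R)$. Now apply Theorem \ref{formula}.
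\end{proof}

\section{Rings of minimal multiplicity}\label{minmult}

In this section $R$ is a singular Gorenstein ring of minimal multiplicity. Then $G$ is a quadric hypersurface and $r=1$.

\begin{chunk}\label{ulrich}
An MCM module $M$ is \emph{Ulrich} if its multiplicity $e(M)$ equals its minimal number of generators. When $k$ is infinite, this means $\m M=\boldsymbol xM$ for a minimal reduction $\boldsymbol x=x_1,\dots,x_d$ of $\m$, and then $\gr M$ is free over $k[\boldsymbol x]$ with basis in degree $0$. Enlarging $k$ if necessary, we see that for any Ulrich module $\gr M$ is MCM, $\rho(M)\le0$, and
\[
\ell(M/\m^{n+1}M)=e(M)\binom{n+d}{d}.
\]
If the middle term of a short exact sequence of MCM modules is Ulrich, then so are the outer terms \cite{BHU}. None of these facts requires minimal multiplicity.

Over our ring, the Ulrich modules are exactly the MCM modules without free summands, and $\syz^dk$ is one of them; see \cite[Section 4]{DDD}. So $\Ul(R)$ is closed under syzygies, cosyzygies and $(-)^*=\Hom_R(-,R)$. Ulrich modules are Koszul by \ref{kosdef}.
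\end{chunk}

We write $\Ext^1_{\Ul}(M,N)$ for the group of extensions whose middle term is Ulrich.

\begin{prop}\label{ext}
The strict transform is exact on $\Ul(R)$. For $M,N\in\Ul(R)$ it induces an isomorphism
\[
\Ext^1_{\Ul}(M,N)\cong\Hom_{\Dsg(Y)}(\wt M,\wt N[1]).
\]
\end{prop}

\begin{proof}
Let $0\to N\to L\to M\to0$ be an exact sequence of Ulrich modules. By the length formula in \ref{ulrich}, it stays exact modulo every power of $\m$. Hence $0\to\R N\to\R L\to\R M\to0$ is exact, and so is its sheafification.

Conversely, the middle term of a graded extension of $\R M$ by $\R N$ is generated in degree $0$, and $u$ is regular on it. So it is $\R L$ for an extension $L$ of $M$ by $N$. Reduction modulo $u$ shows that the number of generators is additive on this extension, so $L$ is Ulrich. Therefore
\[
\Ext^1_{\Ul}(M,N)\cong\Ext^1_\R(\R M,\R N)_0 .
\]

As $\gr M$ is MCM over the Gorenstein ring $G$, we have $\Ext^{>0}_G(\gr M,G)=0$. Nakayama's lemma then gives $\Ext^{>0}_\R(\R M,\R)=0$. Put $N_j=\syz^jN$. By \eqref{ses} and Lemma \ref{compare}, for every $j\ge0$ we have
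\[
\Ext^1_\R(\R M,\R N)_0\cong\Ext^{1+j}_\R(\R M,\R N_j)_{-j}\cong\Ext^{1+j}_Y(\wt M,\wt{N_j}(-j)).
\]
The lemma applies because $N_j$ is Ulrich, so that $-j+(1+j)>\rho(N_j)$. These isomorphisms commute with the connecting maps. Taking the limit over $j$ and using \eqref{colim} finishes the proof.
\end{proof}

\begin{thm}\label{frobenius}
The exact category $\Ul(R)$ is Frobenius, and its projective objects are the summands of finite sums of copies of $\syz^dk$. The functor $M\mapsto\wt M$ induces a triangle equivalence $\underline{\Ul}(R)\simeq\Dsg(Y)$. In particular, $R$ is Ulrich split if and only if $Y$ is regular.
\end{thm}

\begin{proof}
For a Koszul module $M$, the sequences \eqref{ses} give isomorphisms
\begin{equation}\label{twist}
\wt{\syz^iM}\cong\wt M(i)[-i]\quad\text{in }\Dsg(Y).
\end{equation}
Put $Q=\syz^dk$. Since $\wt k=0$, the sheaf $\wt Q$ vanishes in $\Dsg(Y)$. By Proposition \ref{ext}, $Q$ is both projective and injective in $\Ul(R)$.

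We check that every Ulrich module $M$ is a quotient of some $Q^b$; compare \cite{KT}. Surjectivity of $\Hom_R(Q,M)\otimes_RQ\to M$ can be tested after enlarging $k$. So assume $\m M=\boldsymbol xM$ as in \ref{ulrich}. Let $F$ be the minimal resolution of $M$, and $K$ the Koszul complex on $\boldsymbol x$. Then $F\otimes K$ is the minimal resolution of $M/\boldsymbol xM\cong k^b$. The chain map $F\otimes K\to M\otimes K$ is surjective in degree $d$, and its target is zero in degree $d+1$. So it induces a surjection $Q^b\to M$.

The kernel of such a surjection is MCM, hence Ulrich. Thus $\Ul(R)$ has enough projectives, and each of them is a summand of some $Q^b$, hence injective. Applying the exact duality $(-)^*$, we see that there are enough injectives and that each of them is projective. So $\Ul(R)$ is Frobenius.

The strict transform is exact and sends projective objects to zero in $\Dsg(Y)$. It therefore induces a triangle functor $\Phi\colon\underline{\Ul}(R)\to\Dsg(Y)$. Given $N$, choose an exact sequence $0\to N'\to Q^b\to N\to0$. Its class induces a bijection
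\[
\Hom_{\underline{\Ul}(R)}(M,N)\longrightarrow\Ext^1_{\Ul}(M,N')
\]
and an isomorphism $\wt N\to\wt{N'}[1]$ in $\Dsg(Y)$. Hence $\Phi$ is fully faithful by Proposition \ref{ext}.

The essential image of $\Phi$ is closed under shifts. Since $\Ul(R)$ is closed under syzygies and cosyzygies, \eqref{twist} shows that the image is also closed under twists. By \ref{dsg} and Lemma \ref{reg}(3), it remains to see that it contains $\wt M$ when $\rho(M)\le0$. Such an $M$ is Koszul and $\syz^{d+1}M$ is Ulrich, so this follows from \eqref{twist}.

Finally, all exact sequences in a Frobenius category split if and only if its stable category is zero.
\end{proof}

\section{Some applications}\label{applications}

We first iterate Corollary \ref{isolated}.

\begin{cor}\label{noether}
Let $X\to\operatorname{Spec}R$ be a sequence of blow-ups of closed points $y_0=\m,y_1,\dots,y_s$, with $X$ regular. Suppose that the local ring at each $y_j$ is absolutely Koszul, with Gorenstein tangent cone of regularity $r_j$. Let $Z_j$ be the divisor on $X$ defined by the ideal of $y_j$. Then
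\[
\ca(R)=H^0\Bigl(X,\OO_X\bigl(-\textstyle\sum_{j=0}^sr_jZ_j\bigr)\Bigr).
\]
\end{cor}

\begin{proof}
We use induction on $s$. Let $\mathcal C$ be the direct image on $Y$ of $\OO_X(-\sum_{j\ge1}r_jZ_j)$. At a point of $Y$ that is not blown up, $Y$ is regular and $\mathcal C$ agrees with $\OO_Y$. At each of the finitely many other points $y$, the induction hypothesis gives $\mathcal C_y=\ca(\OO_{Y,y})$. By the projection formula, the right-hand side of the assertion is $H^0(Y,\mathcal C(r_0))$. By Lemma \ref{reg}(1) this is the ideal described in Corollary \ref{isolated}.
\end{proof}

\begin{ex}
Let $R$ be a complex minimally elliptic surface singularity of multiplicity $e\ge4$, for instance a cusp or a simple elliptic singularity of that multiplicity. Laufer \cite{L} proved that $R$ is Gorenstein of embedding dimension $e$, and that its blow-up has only rational double points. These are resolved by successive blow-ups of double points. By Example \ref{examples}, Corollary \ref{noether} applies with $r_0=2$ and $r_j=1$ for $j\ge1$. This proves Corollary \ref{main4}(2).
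\end{ex}

We turn to the test ideal $\tau_{\cm}(R)=\bigcap_M\tr(M)$. Here $M$ runs over the nonzero MCM modules, and $\tr(M)$ is the sum of the images of all maps $M\to R$.

\begin{cor}\label{test}
Suppose that $R$ is a domain containing $\mathbb Q$, that it has a nonzero Ulrich module, and that $\ca(R)=\m^r$. Then $\tau_{\cm}(R)=\m^r$, and $\tr(U)=\m^r$ for every nonzero Ulrich module $U$.
\end{cor}

\begin{proof}
We have $\rho(U)\le0$, and every map $U\to R$ vanishes in $\Dsg(R)$. So $\tr(U)\subseteq\m^r$ by Proposition \ref{up}.

Now let $g\in\ca(R)$, and let $M\ne0$ be MCM. Then $g\cdot\mathrm{id}_M$ factors through a free module, say $g\cdot\mathrm{id}_M=\sum_i\varphi_i(-)m_i$. Taking traces over the fraction field gives $\operatorname{rank}(M)\,g=\sum_i\varphi_i(m_i)$. Hence $g\in\tr(M)$.
\end{proof}

\begin{ex}
Let $R$ be the local ring at the vertex of the cone over a smooth positive-dimensional complete intersection of $c$ quadrics in $\mathbb P^{n-1}$. The blow-up is a line bundle over that variety, so $\ca(R)=\m^c$ over any field. Ulrich modules exist by \cite{HUB}, so in characteristic zero $\tau_{\cm}(R)=\m^c$ too. This proves Corollary \ref{main4}(1).

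For $c\ge2$ the Jacobian ideal is strictly smaller. It is generated by $\binom nc$ forms of degree $c$, while $\dim_kG_c$ is the coefficient of $z^c$ in $(1+z)^c/(1-z)^{n-c}$, which exceeds $\binom nc$.
\end{ex}

For homogeneous spaces, symmetry can replace the hypothesis of absolute Koszulness. We combine Theorem \ref{inclusion} with the classical fact that the Noether different annihilates cohomology \cite{W}.

\begin{prop}\label{homogeneous}
Let $X$ be a complex rational homogeneous projective variety. Let $L$ be an ample line bundle with $\omega_X\cong L^{-i}$, and let $R$ be the local ring at the vertex of $S=\bigoplus_{n\ge0}H^0(X,L^n)$. Then $\ca(R)=\m^{\dim X+1-i}$.
\end{prop}

\begin{proof}
The ring $S\cong G$ is standard graded and Gorenstein with $a=-i$, so $r=\dim X+1-i$. By Theorem \ref{inclusion} it suffices to show that $S_r\subseteq\ca(R)$.

Let $A\subseteq S$ be a Noether normalization by linear forms. The $S$-module $\Hom_A(S,A)$ is freely generated by a map $\lambda$ of degree $-r$. Choose homogeneous $A$-bases $(e_j)$ and $(e'_j)$ of $S$ that are dual under the pairing $\lambda(xy)$. Put $\delta=\sum_je_je'_j\in S_r$. Then $\lambda(\delta)=\operatorname{rank}_AS$, so $\delta\ne0$.

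Let $M$ be an MCM $R$-module. It is free over the local ring of $A$ at the origin, so $S\otimes_AM$ is a free $R$-module. The map
\[
M\longrightarrow S\otimes_AM,\qquad m\longmapsto\sum_je_j\otimes e'_jm,
\]
is $R$-linear, and its composite with multiplication is $\delta\cdot\mathrm{id}_M$. Hence $\delta\in\ca(R)$.

Write $X$ as a quotient of a simply connected semisimple group. This group acts on $R$ and preserves $\ca(R)$. By the Borel--Weil theorem $S_r$ is an irreducible representation, so $S_r\subseteq\ca(R)$.
\end{proof}

For the Grassmannian we have $\dim X=pq$ and $i=p+q$, which gives Corollary \ref{main4}(3). We close by showing that regularity of the blow-up is not enough in general.

\begin{ex}\label{cubic}
Let $R=\mathbb C[[x,y,z,w]]/(x^3+y^3+z^3+w^3)$. Then $r=2$ and $Y$ is regular. The equation is the determinant of
\[
\begin{pmatrix}x+y&-(z+w)\\ z^2-zw+w^2&x^2-xy+y^2\end{pmatrix}.
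\]
Let $M$ be the cokernel of this matrix and $I$ the ideal of its entries. The resolution of $M$ alternates between the matrix and its adjugate, so $\Ext^j_R(M,R/I)=(R/I)^2$ for all $j\ge0$. Thus $\ca(R)\subseteq I$. Since $R/I\cong\mathbb C[x,z]/(x^2,z^2)$, we have $xz\notin\ca(R)$, and so $\ca(R)\ne\m^2$.
\end{ex}

Theorem \ref{formula} and Proposition \ref{homogeneous} give some evidence for a positive answer to the following question, which we leave open.

\begin{ques}
Is $\ca(R)=\fa(R)$ whenever $G$ is Gorenstein and Koszul?
\end{ques}

\begin{thebibliography}{99}

\bibitem{AE} L.~L. Avramov and D. Eisenbud, \emph{Regularity of modules over a Koszul algebra}, J. Algebra \textbf{153} (1992).

\bibitem{AIS} L.~L. Avramov, S.~B. Iyengar and L.~M. \c Sega, \emph{Free resolutions over short local rings}, J. Lond. Math. Soc. \textbf{78} (2008); arXiv:0707.4451.

\bibitem{BHU} J.~P. Brennan, J. Herzog and B. Ulrich, \emph{Maximally generated Cohen--Macaulay modules}, Math. Scand. \textbf{61} (1987).

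\bibitem{CINR} A. Conca, S.~B. Iyengar, H.~D. Nguyen and T. R\"omer, \emph{Absolutely Koszul algebras and the Backelin--Roos property}, Acta Math. Vietnam. \textbf{40} (2015); arXiv:1411.7938.

\bibitem{DDD} H. Dao, S. Dey and M. Dutta, \emph{Ulrich split rings}, arXiv:2210.03872.

\bibitem{E} \"O. Esentepe, \emph{The cohomology annihilator of a curve singularity}, J. Algebra \textbf{541} (2020); arXiv:1807.05471.

\bibitem{HI} J. Herzog and S. Iyengar, \emph{Koszul modules}, J. Pure Appl. Algebra \textbf{201} (2005).

\bibitem{HUB} J. Herzog, B. Ulrich and J. Backelin, \emph{Linear maximal Cohen--Macaulay modules over strict complete intersections}, J. Pure Appl. Algebra \textbf{71} (1991).

\bibitem{IMW} S.~B. Iyengar, L. Ma and M.~E. Walker, \emph{Ulrich modules over local rings of dimension two}, arXiv:2510.02698.

\bibitem{IR} S.~B. Iyengar and T. R\"omer, \emph{Linearity defects of modules over commutative rings}, J. Algebra \textbf{322} (2009); arXiv:0803.3677.

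\bibitem{IT} S.~B. Iyengar and R. Takahashi, \emph{Annihilation of cohomology and strong generation of module categories}, Int. Math. Res. Not. (2016); arXiv:1404.1476.

\bibitem{ITj} S.~B. Iyengar and R. Takahashi, \emph{The Jacobian ideal of a commutative ring and annihilators of cohomology}, arXiv:1610.02599.

\bibitem{KIWY} M. Kalck, O. Iyama, M. Wemyss and D. Yang, \emph{Frobenius categories, Gorenstein algebras and rational surface singularities}, Compos. Math. \textbf{151} (2015).

\bibitem{KT} T. Kobayashi and R. Takahashi, \emph{Ulrich modules over Cohen--Macaulay local rings with minimal multiplicity}, Q. J. Math. \textbf{70} (2019); arXiv:1711.00652.

\bibitem{L} H.~B. Laufer, \emph{On minimally elliptic singularities}, Amer. J. Math. \textbf{99} (1977).

\bibitem{S} J.~D. Sally, \emph{Tangent cones at Gorenstein singularities}, Compositio Math. \textbf{40} (1980).

\bibitem{W} H.-J. Wang, \emph{On the Fitting ideals in free resolutions}, Michigan Math. J. \textbf{41} (1994).

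\bibitem{cond} \emph{Singular locus, annihilation of cohomology and singularity category via modules of finite length and birational extensions}, arXiv:2612.35201.

\end{thebibliography}
\end{document}
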